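# The sharp Łuczak–Pyber theorem for finite classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulman and Guralnick proved that the proportion of elements of a finite classical group lying in a proper irreducible subgroup tends to zero with the dimension. We determine its order of magnitude, uniformly in the field size, with a partial answer for two orthogonal families. We also find the order of magnitude of the largest probability of a characteristic polynomial. Finally, we show that over every finite field four random elements invariably generate a classical group of large rank with probability bounded away from zero, and three do not.

## 1. Introduction

Let $V$ be an $n$-dimensional space over $\mathbb F=\mathbb F_q$, or over $\mathbb F=\mathbb F_{q^2}$ in the unitary case. It carries the zero form (case L) or a nondegenerate unitary (U), symplectic (S) or quadratic (O) form. In case O, $q$ is odd if $n$ is odd.

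Let $I$ be the isometry group, let $\Omega$ be the corresponding group $SL$, $SU$, $Sp$ or $\Omega$, and let $\Omega\le G\le I$. For even $q$, $SO$ means $\Omega$. Put $\kappa=1$ in cases L and U, $\kappa=2$ in cases S and O, and $r=\lfloor n/\kappa\rfloor$.

Call $H\le G$ *admissible* if it is irreducible and does not contain $\Omega$. In case S with $q$ even, we also require that $H$ lie in no orthogonal subgroup $O^\pm_n(q)$. Let $T(G)$ be the proportion of elements of $G$ that lie in an admissible subgroup.

### Previous results

Łuczak and Pyber [LP] showed that the analogous proportion for $S_n$ tends to $0$. Eberhard, Ford and Koukoulopoulos [EFK] found its rate of decay.

Shalev [Sh] treated $GL_n(q)$ with $q$ fixed. Building on [FG1, FG2], Fulman and Guralnick [FG3, Theorem 1.2] proved for all classical groups that the union of the admissible maximal subgroups has density tending to $0$. That theorem states no rate. The rate used in applications has been $O(r^{-0.005})$; see [GM]. Eberhard and Garzoni [EG] obtained stronger upper bounds for proportions of semisimple *conjugacy classes*. Converting these to proportions of elements through [FG3] loses powers of $\log n$.

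### New results

Implied constants never depend on $q$, and are absolute unless indicated. For $t\ge2$ put
$$\delta_t=\int_1^{(t-1)/\log t}\log x\,dx,\qquad F_t=r^{-\delta_t}(\log r)^{-3/2}.$$
The $\delta_t$ increase to infinity, with $\delta_2=0.086\ldots$, $\delta_3=0.270\ldots$, $\delta_5=0.777\ldots$ and $\delta_6>1$. Let $p$ be the least prime factor of $r$, and put
$$\Theta=\frac1r\Big(1+\sum_{b\mid r,\ b\text{ prime}}(r^{1/b}-1)\Big),\qquad \Phi=\begin{cases}F_p&\text{if }p\le5,\\ \Theta&\text{if }p\ge7.\end{cases}$$
Square brackets denote indicator functions, and congruences on $q$ are modulo $4$.

**Theorem 1.** *Let $n$ exceed a suitable absolute constant.*

*(i) The order of magnitude of $T(G)$ is as follows. Here $\eta=1/q$ if $G\le SO$, and $\eta=1$ otherwise.*

| Case | $T(G)\asymp$ |
|---|---|
| L, U, and S with $q$ even | $\Phi$ |
| S with $q$ odd | $\Phi+r^{-1/2}$ |
| $O^+$, $r$ even | $F_2$ |
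| $O^+$, $r$ odd, $G\not\le SO$ | $\Phi+r^{-1/2}+[q\equiv1]F_2$ |
| $O^+$, $r$ odd and composite, $G\le SO$ | $\Phi+X$ |
| $O^-$ | $r^{-1/2}+[3\mid r]F_3+[r\text{ odd},\,q\equiv3]\,\eta F_2$ |

*In the fifth row, $X=[q\text{ odd}]\,q^{-1}r^{-1/2}+[q\equiv1]\,q^{-1}F_2$.*

*(ii) If $G\le SO^+_{2r}(q)$ and $r$ is prime, then $X\ll T(G)\ll_N X+n^{-N}$ for every $N$.*

*(iii) In case O with $n$ odd, fix an odd prime $P$, let $n\ge n_0(P)$, and put*
$$Y=q^{-(P-1)^2/4}F_P+q^{-P(P-1)/2}\,n^{-1+1/P}.$$
*Then $T(G)\ll_PY$ if $n$ has no prime factor below $P$, and $T(G)\gg_PY$ if $P\mid n$.*

In particular, every classical group satisfies
$$T(G)\ll n^{-\delta_2}(\log n)^{-3/2},$$
and this is best possible for every $q$. The exact order is left open only in (ii) when $X$ is smaller than every power of $n$, and in (iii) when the least prime factor of $n$ is unbounded.

We also sharpen the other two theorems in the introduction of [FG3]. Put $\mathcal L=1+\log_qn$, and let $\mathcal M$ be the largest proportion of elements of $I$ that share a characteristic polynomial.

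**Theorem 2.** *In case L, $\mathcal M\le e\mathcal L/(q^n-q^{n-1})$. For large $n$,*
$$\mathcal M\asymp\begin{cases}q^{-r}\mathcal L&\text{in case L},\\ q^{1-r}\mathcal L^{1/2}&\text{in case O with $n$ even},\\ q^{-r}\mathcal L^{1/2}&\text{otherwise.}\end{cases}$$

The exponents of the logarithm in [FG3] are $6$ in case L, $1$ in case U, and $3/2$ or $3$ in cases S and O.

**Theorem 3.** *(i) For large $n$ and every $q$, four random elements invariably generate $\Omega$ with probability at least an absolute constant $c>0$.*

*(ii) The probability that three random elements invariably generate an irreducible subgroup of $\Omega$ tends to $0$ as $n\to\infty$, uniformly in $q$.*

McKemmie [M] proved (i) for large $q$, and (ii) when also $q\to\infty$. Part (ii) for $SL_n(q)$ is in [FG3]. The remaining cases are left open in [GM] and at the end of [FG3].

### Results on permutations that we use

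The *weight* $\operatorname{wt}(\lambda)$ of a partition $\lambda$ of $k$ is the proportion of $S_k$ with cycle type $\lambda$. We say that $\lambda$ *splits as* $(k_1,\dots,k_t)$ if its parts can be divided into $t$ groups with these sums. Let $i(k_1,\dots,k_t)$ be the total weight of such partitions.

**(P1)** [EFK, Theorem 1.4] If $t$ is fixed and each $k_i\asymp_t r$, then $i(k_1,\dots,k_t)\asymp_tF_t$.

**(P2)** [EFK, Lemma 2.1(a)] The partitions of $k$ with all parts divisible by an integer $b$ have weight at most $k^{-1+1/b}$.

**(P3)** [PPR], [EFG, Theorem 1.1] With probability $\gg1$, four random elements of $S_r$ have no common size of invariant set in $[1,r-1]$.

**(P4)** For each $\xi>0$ there is $C$ with the following property. Take three independent random permutations of any sufficiently large degrees. With probability at least $1-\xi$, there are $l_1,\dots,l_4\in[1,C]$ such that each permutation has four disjoint invariant sets of these sizes.

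For (P4), see [EFG, Proposition 3.8 and the proof of Corollary 3.9]. In the Poisson model these give infinitely many disjoint intervals of cycle lengths, each of which independently supports a common nonzero sum with probability $\gg1$. The Poisson limit law for short cycles then gives (P4).

## 2. Comparison with random permutations

An *object* is an isomorphism class of pairs $(W,h)$, where $W$ is a space of the case under consideration and $h\in I(W)$. Its *mass* is $1/|C_{I(W)}(h)|$. Thus the density of a union of classes of $I$ is its total mass, and the objects of any given dimension have total mass at most $2$. In case L, "orthogonal sum" means direct sum and all subspaces count as nondegenerate.

Outside case L, let $f\mapsto f^*$ be the involution on monic polynomials with nonzero constant term that acts on roots by $\alpha\mapsto\alpha^{-q}$ in case U and by $\alpha\mapsto\alpha^{-1}$ in cases S and O. An *atom* is one of the following.

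- In case L, a monic irreducible polynomial other than $x$. It has sign $+$.
- In the other cases, a product $\phi\phi^*$ with $\phi\ne\phi^*$ irreducible. It has sign $+$.
- In the other cases, an irreducible $\phi=\phi^*$, excluding $x\pm1$ in cases S and O. It has sign $-$.

The *size* of an atom $\pi$ is $d=\deg\pi/\kappa$. For each size, $\kappa$ signs are available. In case U the sign is $(-1)^d$.

We use the following standard facts [W, F]. The counting formulas are collected in [FG3, §2].

**(M1)** An object is uniquely the orthogonal sum of its primary components. There is one for each atom and, in cases S and O, a *special* component with eigenvalues $\pm1$. Mass is multiplicative over these components.

**(M2)** If $\pi$ has size $d$ and sign $\varepsilon$, the objects with characteristic polynomial $\pi^j$ have total mass
$$w_\pi(j)=q^{-dj}\prod_{l=1}^j\big(1-(\varepsilon q^{-d})^l\big)^{-1}\le4q^{-dj}.$$
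We call $w_\pi=w_\pi(1)=1/(q^d-\varepsilon)$ the mass of $\pi$.

**(M3)** The special objects with a given characteristic polynomial of degree $a$ have mass $O(q^{-a/2})$ in case S. In case O they have mass $O(q^{1-a/2})$ for even $a$ and $O(q^{(1-a)/2})$ for odd $a$.

**(M4)** The unique object with characteristic polynomial $\pi$ is multiplication by $x$ on $K_\pi=\mathbb F[x]/(\pi)$. Its commuting algebra is $K_\pi$, and its centralizer $C_{d,\varepsilon}$ in the isometry group is cyclic of order $q^d-\varepsilon$. Outside case L, the form is a trace form and the self-adjoint elements of $K_\pi$ form the field $\mathbb F_{q^d}$. There, $K_\pi$ is $\mathbb F_{q^{2d}}$ if $\varepsilon=-$ and $\mathbb F_{q^d}\times\mathbb F_{q^d}$ if $\varepsilon=+$. In case O the space has type $\varepsilon$, and $C_{d,\varepsilon}\le SO$.

The *norm* of an object is its determinant in cases L and U, its spinor norm in case O with $q$ odd, and trivial otherwise. Norms multiply under orthogonal sums and form a group $\Lambda$ with
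$$|\Lambda|\le|I:\Omega|\le\min(2|\Lambda|,q+1).$$
The norm maps $C_{d,\varepsilon}$ onto $\Lambda$. In the orthogonal case this holds because $\beta/\bar\beta$ has spinor norm $N_{K_\pi/\mathbb F_q}(\beta)$ modulo squares.

Each atom of size $d$ and sign $\varepsilon$ is the characteristic polynomial of exactly $\kappa d$ elements of $C_{d,\varepsilon}$. This accounts for all but $O(q^{d/2})$ elements of that group. Hence the total mass $\mu(d,\varepsilon,\nu)$ of atoms with size $d$, available sign $\varepsilon$ and norm $\nu$ satisfies
$$0\le1-\kappa d|\Lambda|\,\mu(d,\varepsilon,\nu)\ll\min(1,q^{1-d/2})\ll2^{-d/2}.\tag{1}$$

Call an object *regular* if its characteristic polynomial is a product of distinct atoms. Call it *singular* if no atom occurs exactly once. Every object is uniquely $B\perp R$, with $B$ singular, $R$ regular, and their characteristic polynomials coprime. The idea of discarding a small nonregular part comes from [FGs].

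The sizes and signs of the atoms of $R$ form a signed partition, the *shape* of $R$. The size of $R$ is the sum of these sizes, and its sign is the product of these signs. If a signed partition $\lambda$ has $c_{d,\varepsilon}$ parts of size $d$ and sign $\varepsilon$, put
$$\operatorname{wt}(\lambda)=\prod_{d,\varepsilon}\frac{(\kappa d)^{-c_{d,\varepsilon}}}{c_{d,\varepsilon}!}.$$
This is the probability of obtaining $\lambda$ by giving the cycles of a random permutation independent uniform available signs.

Fix a large absolute constant $d_1$. Call a nonempty partition, signed or not, *good* if its part sizes are distinct and at least $d_1$.

**Lemma 4.** *The regular objects with a given nonempty shape $\lambda$ and a given norm have mass at most $\operatorname{wt}(\lambda)/|\Lambda|$. If $\lambda$ is good, their mass is at least half of this. A random element of $G$ has singular part $B$ and regular part of shape $\lambda$ with probability at most $2\operatorname{mass}(B)\operatorname{wt}(\lambda)$.*

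*Proof.* Let the parts be $(d_i,\varepsilon_i)$ for $i\le l$, and let the norm be $\nu$. The mass is at most
$$\frac1{\prod c_{d,\varepsilon}!}\sum_{\nu_1\cdots\nu_l=\nu}\ \prod_i\mu(d_i,\varepsilon_i,\nu_i),$$
with equality if the sizes are distinct. The first two claims now follow from (1). Given $B$, the coset of $\Omega$ containing $B\perp R$ determines the norm of $R$. So the last bound holds in each coset of $\Omega$, and hence in $G$. ∎

In case O with $q$ odd, put
$$e(g)=\binom{k_+}2+\binom{k_-}2,\qquad k_\pm=\dim\ker(g\mp1).$$
In the other cases put $e(g)=0$. This number depends only on the singular part.

**Lemma 5.** *The singular objects of dimension $j$ have mass $O(q^{1-j/6})$. For each integer $E\ge0$, those with $e\ge E$ have mass $O_E(q^{-E}2^{-j/12})$.*

*Proof.* There are $O(q^d)$ atoms of size $d$. By (M2),
$$\prod_\pi\Big(1+\sum_{l\ge2}w_\pi(l)\,q^{d(\pi)l/3}\Big)\le\exp\Big(O\Big(\sum_dq^{-d/3}\Big)\Big)\ll1.$$
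So the singular objects of dimension $j$ with no special component have mass $O(q^{-j/6})$. Convolving with (M3) proves the first claim. It also proves the second when $j\ge12(E+1)$.

For $j<12(E+1)$ we may assume $E>0$, so we are in case O with $q$ odd. There are $O_E(1)$ possible special components. By [W], a unipotent orthogonal element of bounded dimension and Jordan type $\sigma$ has centralizer of order $\asymp q^D$, where
$$D=\tfrac12\Big(\sum_i\sigma_i'^2-\#\{\text{odd parts of }\sigma\}\Big)\ge\binom{\sigma_1'}2.$$
Thus each special component with $e\ge E$ has mass $O_E(q^{-E})$. The possibilities for the remaining components have total mass at most $2$. ∎

Call an event *negligible* if, for every $N$, it has probability $O_N((qn)^{-N})$ once $n\ge n_0(N)$. An event negligible in $I$ is negligible in $G$, since $|I:G|\le q+1$. By Lemma 5, the event $\dim B\ge\sqrt n$ is negligible.

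## 3. Proof of Theorem 2

Let $f$ be a characteristic polynomial, and put $D=\lfloor\mathcal L\rfloor$. Then $q^D-1\ge n$.

In case L, (M2) bounds the probability of $f$ by
$$q^{-n}\prod_{\pi\mid f}(1+w_\pi)\prod_{l\ge2}\prod_\pi\big(1-q^{-ld(\pi)}\big)^{-1}.$$
The double product equals $\prod_{l\ge2}(1-q^{-l})/(1-q^{1-l})=q/(q-1)$. By (1),
$$\sum_{\pi\mid f}w_\pi\le\sum_{d<D}\frac1d+\frac{n/D}{q^D-1}\le1+\log D.$$
This gives the explicit bound.

In general, let the special factor of $f$ have degree $a$ and total mass $m_0$. Since $\sum_\pi q^{-2d(\pi)}\ll1$, (M2) shows that the objects with characteristic polynomial $f$ have mass
$$\asymp m_0\,q^{-(n-a)/\kappa}\exp\Big(\sum_{\pi\mid f}\varepsilon(\pi)w_\pi\Big).\tag{2}$$
Put $\gamma=1$ in case L and $\gamma=1/2$ otherwise. By (1), the positive atoms of size at most $y\ge1$ have mass $\gamma\log y+O(1)$. The atoms of $f$ of size greater than $D$ have mass $O(1)$. With (M3), this gives the upper bounds.

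For the lower bounds, take each positive atom of size at most $\log_q(r/8)$ once. These have total size at most $r/4$ and total mass $\gamma\log\mathcal L+O(1)$. In case O, add the identity on a line if $n$ is odd, or a reflection of a plane if $n$ is even. Either has mass at least $1/4$. Complete the object with a single atom of the remaining size, choosing its sign so that the space is $V$. The estimate (2) gives the result. ∎

## 4. Reduction to four structures

**Lemma 6.** *Outside a negligible set, an element $g$ of an admissible subgroup satisfies one of the following.*

*(a) It permutes the summands of an orthogonal decomposition of $V$ into $t\ge2$ isometric spaces, and the summands that it moves have total dimension less than $\sqrt n$.*

*(b) For some prime $b\mid n$, it lies in a field extension subgroup $GL_{n/b}(q^b)$, $GU_{n/b}(q^b)$ with $b$ odd, $Sp_{n/b}(q^b)$ or $O_{n/b}(q^b)$, according to the case.*

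*(c) It fixes each of two complementary totally singular subspaces. The case is U with $n$ even, S with $q$ odd, or $O^+$. In the last case, $r$ is even or $G\not\le SO$.*

*(d) It lies in a subgroup $GU_r(q)$. The case is S with $q$ odd, or $O^\varepsilon$ with $\varepsilon=(-1)^r$.*

*Proof.* We follow the method of [FG1, §7], giving the details so as to cover every $G$. Put $\rho=q^{1/\kappa}$. By Theorem 2, a set of elements is negligible if it has at most $(qn)^{O(1)}\rho^{\,n-\sqrt n/3}$ characteristic polynomials.

Let $H$ be admissible and let $Z$ be the group of scalars in $I$. As $\Omega$ is perfect, $HZ$ does not contain $\Omega$. So $HZ$ lies in a maximal subgroup $M$ of $HZ\Omega$, and $M\not\ge\Omega$. There are at most $n$ possibilities for $HZ\Omega$. Each has fewer than $2n^{5.2}+n\log_2\log_2|\mathbb F|$ classes of such subgroups $M$ [H, Theorem 1.1].

By Aschbacher's theorem [KL, Theorem 1.2.1], $M$ belongs to one of the classes $\mathcal C_2,\dots,\mathcal C_8,\mathcal S$. We first show that outside $\mathcal C_2\cup\mathcal C_3$, the elements of $M$ have at most $q^{O(1)}\rho^{n/2}$ characteristic polynomials.

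The characteristic polynomial of a similarity of a nondegenerate form is determined by the multiplier, the constant term and the top half of the coefficients. This gives the claim for $\mathcal C_4$, where the dimensions of the two tensor factors sum to at most $n/2+2$. It gives the claim for $\mathcal C_5$, where up to a scalar the matrices lie over a field of order at most $|\mathbb F|^{1/2}$. It also gives the claim for $\mathcal C_8$, which by admissibility arises only in case L.

For $\mathcal C_6$ we have $|M/Z|\le n^{O(\log n)}$. For $\mathcal C_7$ we have $M/Z\le PGL_a(\mathbb F)\wr S_t$ with $n=a^t$. This wreath product has at most $t!\,|\mathbb F|^{at}=q^{O(\sqrt n)}$ classes.

For $\mathcal S$, let $M_0$ be the socle of $M/Z$. Sporadic socles have bounded order. If $M_0=A_k$, then $k\le n+2$ [KL, 5.3.7], and $M/Z$ has $e^{O(\sqrt n)}$ classes. Suppose that $M_0$ has Lie type, with untwisted rank $l$ over a field of order $s$.

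Liebeck's bound $|M/Z|<|\mathbb F|^{3n}$ [Li] gives $l^2\log s\ll n\log q$. We also have $\log s\ll\log n\log q$. In cross characteristic this follows from the Landazuri–Seitz bound $s\ll n$ [KL, 5.3.9]. In defining characteristic, $V$ is over the algebraic closure a tensor product of $\gg\log s/\log q$ nontrivial modules [KL, 5.4.6, 5.4.7], which gives the same estimate. Multiplying the two estimates gives $l\log s\ll\sqrt{n\log n}\,\log q$. By [FG1, Theorem 1.1], $M/Z$ has at most $s^{O(l)}=q^{O(\sqrt{n\log n})}$ classes. This proves the claim.

Now let $M\in\mathcal C_2\cup\mathcal C_3$. There are at most $2\rho^k$ monic polynomials of degree $k$ with $f=f^*$, this condition being omitted in case L.

Suppose that $g$ interchanges two complementary totally singular spaces, or acts nontrivially on an extension field of prime degree. Over the algebraic closure, $g$ then cyclically permutes $b\ge2$ summands of $V$. Its characteristic polynomial is therefore a polynomial in $x^b$. There are at most $2n\rho^{n/2}$ possibilities, so these elements are negligible.

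Suppose that $M$ stabilizes an orthogonal decomposition. The summands are isometric, because $H$ is irreducible and so permutes them transitively. Let the summands moved by $g$ have total dimension $k$. On their sum, the characteristic polynomial is $\prod_{l\ge2}f_l(x^l)$, with $f_l=f_l^*$ and $\sum l\deg f_l=k$. The degrees can be chosen in $e^{O(\sqrt k)}$ ways, and $O(\sqrt k)$ of them are nonzero. So the number of characteristic polynomials with $k\ge\sqrt n$ is at most
$$\sum_{k\ge\sqrt n}e^{O(\sqrt k)}\rho^{k/2}\rho^{n-k}\ll\rho^{\,n-\sqrt n/3}.$$

This leaves (a)–(d). In case S with $q$ even, the stabilizers of the structures in (c) and (d) preserve quadratic forms, so they are excluded. In $O^+_{2r}(q)$ with $r$ odd, complementary totally singular subspaces lie in different $SO$-orbits. A subgroup of $SO$ stabilizing such a pair is therefore reducible. ∎

Conditions (b), (c) and (d) force every atom of the regular part of $g$ to satisfy, respectively,
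$$b\mid d,\qquad\varepsilon=+,\qquad\varepsilon=(-1)^d.\tag{3}$$
This follows from (M4). In (b), $\mathbb F_{q^b}$ embeds in $K_\pi$, and outside case L its image is self-adjoint. In (c), each component is reducible. In (d), $\mathbb F_{q^2}$ embeds in $K_\pi$ with the adjoint acting nontrivially on it.

Conversely, the trace-form model in (M4) shows that a regular object satisfying one of the conditions (3) carries the corresponding structure.

## 5. Upper bounds in Theorem 1

We discard the negligible event $\dim B\ge\sqrt n$. The regular part then has size between $r/2$ and $r$.

**Structure (a).** Fix $t$ and $E$, and let $n_1+\dots+n_t=n$ with each $n_i\ge n/(2t)$. Suppose that $g$ fixes every summand of an orthogonal decomposition with these dimensions. Let $B$ meet the summands in dimensions $j_1,\dots,j_t$. Each atom of $R$ belongs to one summand, so the shape of $R$ splits as $((n_i-j_i)/\kappa)_i$. By Lemmas 4 and 5 and (P1), the probability that this happens with $e(g)\ge E$ is
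$$\ll_{t,E}\ \sum_j(j+1)^tq^{-E}2^{-j/12}F_t\ \ll_{t,E}\ q^{-E}F_t.\tag{4}$$

Fix $t_0\ge2$. If (a) holds with $t<t_0$, then no summand is moved and (4) applies. If $t\ge t_0$, form $t_0-1$ groups of $\lfloor t/t_0\rfloor$ fixed summands, and put all other summands in a last group. Each group spans an invariant space of dimension at least $n/(2t_0)$. There are $n^{o(1)}$ divisors $t$ of $n$. Hence all $t\ge t_0$ together contribute, on the event $e(g)\ge E$,
$$\ll_{t_0,E}\ n^{o(1)}q^{-E}F_{t_0}.\tag{5}$$

**Structure (b).** By (3), $b$ divides $\dim B$. By Lemmas 4 and 5 and (P2), the elements with $B\ne0$ and $e(g)\ge E$ contribute
$$\ll_E\ q^{-E}2^{-b/12}r^{-1+1/b}.\tag{6}$$
If $B=0$, then $b\mid r$. Counting the one-part partition, of weight $1/r$, only once, we find that these elements contribute at most $2\Theta$ for all $b$ together. Thus the primes $b\mid r$ contribute $O(\Theta)$ in total. Note that
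$$1/r\le\Theta\ll\min(\Phi,r^{-1/2}),$$
since $\delta_p<1-1/p$ for $p\le5$.

**Structures (c) and (d).** The signed partitions of $k$ allowed by (3) have weight $O(k^{-1/2})$. In case U this is (P2) with $b=2$. In cases S and O the weight is the coefficient of $u^k$ in $(1-u)^{-1/2}$. So these structures contribute $O(r^{-1/2})$.

**Proof of the upper bound in (i).** Take $t_0=6$, so that (5) is $O(1/r)$. The contributions of (c), (d) and the primes $b\mid r$ are within the stated bounds whenever they occur.

Consider (a) with $t\le5$ and $t\mid r$. This contributes $O(F_t)=O(\Phi)$. In case $O^-$ the summands have even dimension and equal type, so $t$ is odd. As $F_5\ll r^{-1/2}$, this too is within the stated bound.

The remaining structures occur in case O with $q$ odd and involve spaces of odd dimension. They are (b) with $b=2$ and $r$ odd, and (a) with $t\in\{2,4\}$ and $n/t$ odd. The first contributes $O(r^{-1/2})$. In the second, $V$ has square discriminant, so it has plus type exactly when $q^r\equiv1$. Thus $t=4$ occurs only in the third row of the table. The value $t=2$ occurs only for $O^\varepsilon$ with $r$ odd and $q\equiv\varepsilon$, and it contributes $O(F_2)$.

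In these remaining structures $g$ has an eigenvalue $\pm1$. If $g\in SO$, its generalized eigenspaces for $1$ and $-1$ have even dimension. Jordan blocks of even size occur in pairs, so $k_+$ and $k_-$ are even. Hence $e(g)\ge1$, and (4) and (6) give the extra factor $1/q$.

**Proof of the upper bound in (ii).** Structures (c) and (d) do not occur. Nor does $b=r$: the normalizer of $O_2^+(q^r)$ stabilizes a pair of complementary totally singular subspaces, so its intersection with $SO$ is reducible. The cases $b=2$ and $t=2$ contribute $O(X)$ as above. For $t\in\{r,2r\}$, apply (5) with $t_0$ so large that $\delta_{t_0}>N$.

**Proof of the upper bound in (iii).** In (a), $t\ge P$ and at least $P$ summands are fixed. They have odd dimension, so $k_++k_-\ge P$ and $e(g)\ge(P-1)^2/4$. Apply (4) with $t=P$ and (5) with $t_0=P+1$.

In (b), $g$ has an eigenvalue $\pm1$ over $\mathbb F_{q^b}$, so $e(g)\ge\binom b2\ge\binom P2$. Sum (6) over $b\ge P$. ∎

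## 6. Lower bounds in Theorem 1

The next lemma transfers the lower bound in (P1) to every finite field, losing only a constant.

**Lemma 7.** *Fix $t\ge2$, and let $k\asymp_t r$ be large. Consider regular objects $R_1\perp\dots\perp R_t$ in which each $R_i$ has size $k$. Prescribe the total norm and, in cases S and O, the sign of each $R_i$. These objects have mass $\gg_tF_t/|\Lambda|$.*

*Proof.* Constants may depend on $t$. Take a large constant $d_0$. For each $d\ge d_0$, each available $\varepsilon$ and each $\nu$, reserve $t$ disjoint sets $\mathcal R_i(d,\varepsilon,\nu)$ of atoms with these parameters. Choose each set to have mass between $2^{-d/2}/|\Lambda|$ and twice that. This is possible by (1), since one atom has mass at most $2q^{-d}\le2^{-d/2}/|\Lambda|$.

The unreserved atoms of size $d$ have mass $1/d-\alpha_d$, where $0\le\alpha_d\ll2^{-d/2}$. The sum $\beta_d$ of their squared masses is $O(2^{-d})$. Write $\preceq$ for coefficientwise inequality. Since $e^y\preceq(1+y)e^{y^2}$,
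$$\exp\Big(\sum_d\frac{x_d}d\Big)\preceq\exp\Big(\sum_d(\alpha_dx_d+\beta_dx_d^2)\Big)\prod_{\pi\text{ unreserved}}\big(1+w_\pi x_{d(\pi)}\big).\tag{7}$$

Index monomials by partitions. The coefficients on the left are the weights $\operatorname{wt}(\lambda)$. The exponential on the right is bounded at $x_d=2^{d/3}$, so its coefficients on partitions of $j$ sum to $O(2^{-j/3})$.

Let $u(\mathbf k)$ be the mass of regular objects that use only unreserved atoms and whose shape splits as $\mathbf k$. Put $k'=k-d_0$. Sum (7) over the partitions that split as $(k',\dots,k')$. With (P1), this gives
$$F_t\ll\sum_{j_1,\dots,j_t\ge0}2^{-(j_1+\dots+j_t)/3}\,u(k'-j_1,\dots,k'-j_t).$$

By Lemma 4, $u(\mathbf k)\le i(\mathbf k)$. So the values of $u$ above are $O(F_t)$ when $\sum j_i\le k/2$, and are always at most $1$. For a large enough constant $J$, we may therefore drop the terms with $\sum j_i>J$. Hence some tuple with $\sum j_i\le J$ satisfies $u(k'-j_1,\dots,k'-j_t)\gg F_t$.

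For each object counted by this term, fix a splitting. Add to its $i$th part an atom from one of the sets $\mathcal R_i(d_0+j_i,\varepsilon,\nu)$, with $\varepsilon$ chosen to give the prescribed sign. Allow every $\nu$ when $i<t$, and for $i=t$ take the $\nu$ that gives the prescribed total norm. These choices have total mass $\gg1/|\Lambda|$. The resulting objects are regular, and distinct choices give distinct objects. ∎

**Lemma 8.** *Let $k$ and $r$ be large.*

*(i) Let $b\le\sqrt k$ be a prime dividing $k$. The good partitions of $k$ with at least two parts, all divisible by $b$, have weight $\gg(k^{1/b}-1)/k$.*

*(ii) Let $\kappa=2$, and prescribe one sign for each size. The good signed partitions of $k$ with these signs have weight $\gg k^{-1/2}$.*

*(iii) If $r$ is composite, the good partitions of $r$ whose parts have a common prime factor $b\le\sqrt r$ have weight $\gg\Theta$.*

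*Proof.* In (i) put $\theta=1$. In (ii) put $\theta=1/2$ and $b=1$. Let $\mathcal D$ be the set of multiples of $b$ in $[d_1,k/8]$. Give a subset $\mathcal A\subseteq\mathcal D$ the weight $\prod_{d\in\mathcal A}\theta/d$. The total weight is
$$\Pi=\prod_{d\in\mathcal D}\Big(1+\frac\theta d\Big)=\exp\Big(\frac\theta b\big(\log(k/b)+O(1)\big)\Big).$$

The weighted total of the sums $\Sigma\mathcal A$ is at most $|\mathcal D|\Pi\le k\Pi/(8b)$. So the subsets with $\Sigma\mathcal A<k/2$ have weight at least
$$\big(1-\tfrac1{4b}\big)\Pi\ge(ck/b)^{\theta/b}$$
for an absolute $c>0$. Adjoining the part $k-\Sigma\mathcal A$ gives distinct good partitions and multiplies each weight by at least $\theta/k$. This proves (ii).

For (i), omit the empty subset. We have $(ck/b)^{1/b}-1\gg k^{1/b}-1$. Indeed, $z=b^{-1}\log(ck/b)$ and $y=b^{-1}\log k$ satisfy $z\ge y/3$ and $z\ge y-O(1)$.

For (iii), the one-part partition has weight $1/r$. Also $\Theta=\Theta'+O(1/r)$, where
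$$\Theta'=\frac1r\sum_{b\mid r,\ b\le\sqrt r}(r^{1/b}-1)$$
and $b$ runs over primes. It therefore suffices to obtain weight $\gg\Theta'$.

If $p\le(\log r)^{1/3}$, the term $b=p$ dominates $\Theta'$, and (i) suffices. Otherwise $\sum_{b\mid r}1/b\ll1$, by Mertens' estimate for $b\le\log r$ and because $r$ has $O(\log r)$ prime factors.

For a good $\lambda$ with at least two parts, let $h(\lambda)$ be the number of primes $b\le\sqrt r$ dividing all its parts. By (i), $\sum\operatorname{wt}(\lambda)h(\lambda)\gg\Theta'$. By (P2) and the inequality $x^{1/b'}-1\le(x-1)/b'$,
$$\sum\operatorname{wt}(\lambda)h(\lambda)^2\le\Theta'+\frac1r\sum_{b\ne b'}\big(r^{1/(bb')}-1\big)\le\Theta'\Big(1+\sum_{b'\mid r}\frac1{b'}\Big)\ll\Theta'.$$
By Cauchy–Schwarz, the partitions with $h>0$ have weight $\gg\Theta'$. ∎

We now obtain each term in Theorem 1 from elements $A\perp R$, where $A$ is a fixed special object, possibly zero, and $R$ is regular. We choose the norm of $R$ so that the element lies in $G$. The factor $1/|\Lambda|$ in Lemmas 4 and 7 then costs nothing. In cases L and U it cancels in each coset of $\Omega$, and otherwise $|\Lambda|\le2$. Prescribing the total sign of a good partition costs a factor of $2$.

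**The terms $F_t$ with $t\mid r$.** Apply Lemma 7 with $k=r/t$ and $A=0$. In case O give each $R_i$ the sign of $V$. This is consistent because $t=3$ in case $O^-$.

**The terms from summands of odd dimension.** Here $t=2$, with $r$ odd and $V$ of type $\varepsilon\equiv q$, or $t=P$ divides the odd number $n$. In both cases $V$ is an orthogonal sum of $t$ copies of an odd-dimensional space $W=W_0\perp W_1$, where $W_0$ is a line. Apply Lemma 7 to the copies of $W_1$. Let $A$ act on the copies of $W_0$ as follows.

- If $t=2$ and $G\le SO$, take the identity. Its mass is $\gg1/q$.
- If $t=2$ and $G\not\le SO$, take $\operatorname{diag}(1,-1)$. Its mass is $1/4$.
- If $t=P$, take a diagonal matrix with entries $\pm1$ of multiplicities $(P\pm1)/2$, the multiplicity of $-1$ being even. Its mass is $\gg q^{-(P-1)^2/4}$.

**The term $\Theta$.** For composite $r$ with $p\ge7$, use Lemmas 4 and 8(iii) and the converse to (3). For prime $r$ the term is needed only in the first row, and $\Theta\asymp1/r$. Use a single atom of size $r$. In cases L and U the element generates an irreducible cyclic group. In case S it lies in $Sp_2(q^r)$.

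**The terms $r^{-1/2}$.** Use Lemma 8(ii) with structure (d) in case S with $q$ odd, and in case $O^-$ with $r$ odd. Use it with structure (c) in the fourth row. In case $O^-$ with $r$ even, use Lemma 8(i) with $b=2$.

**The terms $q^{-1}r^{-1/2}$ and $q^{-P(P-1)/2}n^{-1+1/P}$.** Put $b=2$ or $b=P$, respectively. Let $A$ be the identity on $\mathbb F_{q^b}$ with the form $\operatorname{Tr}(x^2)$. Its mass is $\gg q^{-b(b-1)/2}$. Apply Lemma 8(i) with $k=(n-b)/2$, which is divisible by $b$. Choose the sign of $R$ so that the whole space is $V$. The resulting elements satisfy (b).

It remains to check that the stabilizer $H$ in $G$ of each structure just used is admissible. None of these stabilizers contains $\Omega$.

For a decomposition into copies of $W$, the group $H$ contains $\Omega(W)^t$. The summands are pairwise nonisomorphic irreducible modules for this subgroup. Moreover $H$ permutes them transitively, because $I(W)$ maps onto $I/\Omega$. So $H$ is irreducible.

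For (b) and (d), $H$ contains the quasisimple classical group over the extension field. Its natural module is absolutely irreducible and cannot be realized over a proper subfield [KL, §2.10]. It therefore remains irreducible over $\mathbb F$.

For (c) in the fourth row, $GL_r(q)$ maps onto $SO/\Omega$, and an element interchanging the two subspaces lies outside $SO$. Since $G\not\le SO$, the group $H$ contains such an element. It also contains $SL_r(q)$, for which the two subspaces are nonisomorphic irreducible modules. So $H$ is irreducible.

Finally, in case S with $q$ even, $H$ contains a group transitive on the nonzero vectors of $W$ or of $V$. So it preserves no nondegenerate quadratic form polarizing to the symplectic form. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

**Four elements.** For a partition $\lambda$ of $r$, let $\sigma$ consist of all parts that are repeated or smaller than $d_1$. A random permutation has two cycles of a common length greater than $L$ with probability at most $1/L$. Its cycles of length at most $L$ have expected total length at most $L$. So for $L\ge d_1$, the probability that $|\sigma|>J$ is at most $1/L+L/J$.

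By (P3), there is therefore a constant $J$ with the following property. With probability $\gg1$, four random partitions have no common subsum in $[1,r-1]$ and all satisfy $|\sigma|\le J$.

Merge $\sigma$ into the largest remaining part. The result is good and has no new subsums. Its weight is at least $\operatorname{wt}(\lambda)/(J+1)$, and the merging map is $O_J(1)$-to-one. Hence the quadruples of *good* partitions with no common subsum in $[1,r-1]$ have weight $\gg1$.

By Lemma 4, with probability $\gg1$, random elements $g_1,\dots,g_4\in\Omega$ have regular parts of such shapes. They are regular, except for one fixed line when $V$ is orthogonal of odd dimension. In that case and in case S, we also require the regular parts of $g_1$ and $g_2$ to have opposite signs (compare [M]).

Discard the event that $g_1$ lies in an admissible subgroup. Outside case L, also discard the event that all atoms of its regular part are positive. By Theorem 1 and §5, these events have probability $o(1)$, uniformly in $q$.

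Let $H$ be generated by arbitrary conjugates of the $g_i$. Suppose that $H$ is reducible, and let $U$ be a minimal nonzero invariant subspace. Then $U$ is nondegenerate or totally isotropic.

If $U$ is nondegenerate, then for each generator it is a sum of primary components. So $\lfloor\dim U/\kappa\rfloor$ is a common subsum, and must be $0$ or $r$. This forces $V$ to be orthogonal of odd dimension, with $U$ or $U^\perp$ the fixed line of every generator. But the fixed lines of $g_1$ and $g_2$ have perpendicular spaces of opposite types.

If $U$ is totally isotropic, then for each generator it is a sum of halves of components of positive atoms. So $2\dim U/\kappa$ is a common subsum, and must equal $r$. Then all atoms of $g_1$ are positive, which we excluded.

Thus $H$ is irreducible. In case S with $q$ even, $H$ lies in no orthogonal subgroup, since by (M4) the type of that subgroup would equal the signs of both $g_1$ and $g_2$. As $g_1$ lies in no admissible subgroup, $H=\Omega$. This proves (i).

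**Three elements.** Fix $\xi>0$ and take $C$ from (P4). We may assume that all three singular parts have dimension less than $\sqrt n$. By Lemma 5, the total mass of all singular objects is $O(1)$. Lemma 4 then shows that the three shapes have the property in (P4) with probability $1-O(\xi)-o(1)$, uniformly in $q$.

Each of the four matched subsums has a vector of three signs. Four vectors in $\{\pm1\}^3\cong\mathbb F_2^3$ are dependent, so some nonempty subfamily has product $(+,+,+)$. Take the union of that subfamily in each shape. This gives each element a nonzero nondegenerate invariant subspace. The three subspaces have the same dimension, at most $4C$, and in case O all have plus type.

By Witt's theorem they lie in one $I$-orbit. They lie in one $\Omega$-orbit, because the isometry group of a complement maps onto $I/\Omega$. Suitable conjugates of the three elements therefore generate a reducible group. Since $\xi$ was arbitrary, (ii) follows. ∎
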